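\documentclass{amsart}

\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal K^q}
\newcommand{\hK}{\widehat{\mathcal K}^q}
\newcommand{\T}{\mathcal T^q}
\newcommand{\hT}{\widehat{\mathcal T}^q}
\newcommand{\cO}{\mathcal O^q}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{Kashaev algebra and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo and Liu showed that a two-parameter family of quantum coordinate changes is consistent, and so defines a generalized Kashaev algebra of a punctured surface. We give a short proof by attaching a three-term linear relation to each ideal triangle of the universal cover. It uses neither the pentagon relation nor a presentation of the groupoid of decorated triangulations. We also reprove their comparison with the quantum Teichm\"uller space.
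\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space of a punctured surface $S$ has two quantizations, one due to Chekhov and Fock \cite{CF} and one to Kashaev \cite{Kas}. Each attaches an algebra to a triangulation of $S$ and an isomorphism to an elementary change of triangulation. In each, the essential point is that a composition of these isomorphisms depends only on the first and the last triangulation. Guo and Liu \cite{GL} proved this for a two-parameter extension of Kashaev's formulas, and found the parameters for which the two quantizations are compatible. The purpose of this paper is to give a simpler proof. References to \cite{GL} are to its arXiv version of May 2009.

\subsection{Generalized Kashaev algebra}

A decorated ideal triangulation $\tau$ determines a division algebra $\hK_\tau$ with two generators $Y_i,Z_i$ for each triangle. The main theorem of \cite{GL}, Theorem 8 there, says that certain elementary isomorphisms, depending on parameters $a$ and $b$, extend to a consistent family $\Psi^q_{\tau\tau'}(a,b):\hK_{\tau'}\to\hK_\tau$.

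The proof in \cite{GL} has two parts. The first is a list of eight families of relations which generate all relations among the elementary moves. This rests on the description of all relations among flips of ideal triangulations \cite{Pen}, and a complete proof of such a presentation for decorated triangulations was given later by Kim \cite{Kim}. The second is a verification of each relation, in which the pentagon requires following generators through eighteen substitutions. Recent treatments at roots of unity \cite{GY,Ish} also rely on the pentagon relation.

\subsection{Linear relations}

Our proof needs neither part. To each triangle of the universal cover, with vertices $u,v,w$, we attach the vector
$$\e_u+c(u,v)\,Y_i\,\e_v+c(w,u)^{-1}Z_i\,\e_w,$$
where the scalar weight $c$ takes two values determined by $a$ and $b$. A mark rotation rescales such a vector, and a diagonal exchange eliminates one vertex from two of them. So every composition of moves respects the span of these vectors (Lemma \ref{lem:elim}). Because the dual graph is a tree, the span determines the coefficients (Lemma \ref{lem:rigid}). The theorem follows, together with a characterization of $\Psi^q_{\tau\tau'}(a,b)$ which does not mention moves (Theorem \ref{thm:main}). The only theorem about flips that we use is that they connect any two ideal triangulations.

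The idea of reading coordinate changes from linear relations is not new. The closest earlier work is that of Doliwa and Sergeev \cite[Section 4]{DS}, who obtain a map of order three and a solution of the pentagon equation by rewriting the linear relations among collinear points over a division ring. Configurations of vectors over noncommutative rings also underlie the noncommutative surfaces of Berenstein and Retakh \cite{BR} and the twisted local systems of Goncharov and Kontsevich \cite{GK}. What we add is the weight $c$, which accounts for both parameters, and the use of the span on the universal cover in place of the presentation.

\subsection{Relationship with the quantum Teichm\"uller space}

Guo and Liu also construct a homomorphism $F_\tau$ from the Chekhov--Fock algebra to the Kashaev algebra, and state that it commutes with coordinate changes exactly when $a=q^{-2}$ and $b=q^3$ \cite[Theorem 18, Corollary 19, Theorem 20]{GL}. Section \ref{sec:comp}, which is not needed for the main theorem, proves this by one calculation covering the eight ways of identifying the sides of a quadrilateral. It uses variables attached to sides of triangles, as in \cite{BBL,GL,GY}.

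The statement needs two corrections, which are made in Theorem \ref{thm:comp}. The map $F_\tau$ has a kernel, so it extends only to the fractions whose denominators it does not annihilate. Also, for the once-punctured torus with $q^2=-1$, the value $b=-q^3$ works as well.

\section{Decorated ideal triangulations}

Let $S$ be a closed connected oriented surface with a finite nonempty set of points removed, and assume that $m=-\chi(S)>0$. Ideal triangulations of $S$ are taken up to isotopy, and self-folded triangles are allowed. They have $2m$ triangles and $3m$ edges. A \emph{decorated ideal triangulation} $\tau$ has in addition a numbering $\tau_1,\dots,\tau_{2m}$ of the triangles and one marked corner in each.

Fix a complete hyperbolic metric of finite area on $S$, and make all edges geodesic. The universal cover is a disk. Let $V$ be the countable set of points of its boundary circle which lie over the punctures. Every $\tau$ lifts to a tiling of the disk by ideal triangles with vertices in $V$. Each lifted triangle has three distinct vertices, and the dual graph of the tiling is a tree, since each lifted edge separates the disk.

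We write a lifted triangle as $(u,v,w)$, listing the vertices counterclockwise from the marked one. Its sides $vw$, $wu$, $uv$ are the \emph{$0$-side}, the \emph{$1$-side} and the \emph{$2$-side}. There are three kinds of \emph{elementary moves} $\tau\to\tau'$.

\begin{enumerate}
\item A \emph{reindexing} by a permutation $\alpha$ sets $\tau'_i=\tau_{\alpha(i)}$.

\item The \emph{mark rotation} $\rho_i$ replaces each lift $(u,v,w)$ of $\tau_i$ by $(v,w,u)$.

\item The \emph{diagonal exchange} $\varphi_{ij}$ applies when $i\neq j$ and the $0$-sides of $\tau_i$ and $\tau_j$ are glued together. Each lift of this edge is the diagonal $v_2v_4$ of a quadrilateral with counterclockwise vertices $v_1,v_2,v_3,v_4$, and the lifted triangles change as in Figure \ref{fig:flip}:
\begin{equation}\label{eq:flip}
\begin{aligned}
\tau_i&:(v_1,v_2,v_4), &\qquad \tau'_i&:(v_4,v_1,v_3),\\
\tau_j&:(v_3,v_4,v_2), & \tau'_j&:(v_2,v_3,v_1).
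\end{aligned}
\end{equation}
This description is symmetric under $i\leftrightarrow j$, $v_1\leftrightarrow v_3$, $v_2\leftrightarrow v_4$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \s in {0,4.6}{
 \draw (\s-1,0) node[left]{$v_1$} -- (\s,-1) node[below]{$v_2$}
  -- (\s+1,0) node[right]{$v_3$} -- (\s,1) node[above]{$v_4$} -- cycle;}
\draw (0,-1)--(0,1);
\draw (3.6,0)--(5.6,0);
\node at (-0.8,0){$*$}; \node at (0.8,0){$*$};
\node at (-0.33,0){$\tau_i$}; \node at (0.33,0){$\tau_j$};
\node at (4.6,0.8){$*$}; \node at (4.6,-0.8){$*$};
\node at (4.6,0.33){$\tau'_i$}; \node at (4.6,-0.33){$\tau'_j$};
\draw[->] (1.9,0)--node[above]{$\varphi_{ij}$}(2.7,0);
\end{tikzpicture}
\caption{}
\label{fig:flip}
\end{figure}

A \emph{flip} of an undecorated triangulation replaces an edge between two distinct triangles by the other diagonal of the quadrilateral they form. We use the following classical result.

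\begin{theorem}[\cite{Pen,Hat}]\label{thm:conn}
Any two ideal triangulations of $S$ are joined by a finite sequence of flips.
\end{theorem}

After suitable mark rotations, any flip is a diagonal exchange. Two decorations of one triangulation differ by mark rotations and a reindexing. Hence some sequence of elementary moves leads from any decorated ideal triangulation to any other.

\section{Generalized Kashaev algebra}

Fix nonzero complex numbers $q,a,b$. (The formulas below send an invertible generator to zero if $ab=0$, so $ab\ne0$ is implicit in \cite{GL}.) Homomorphisms are unital and $\mathbb C$-linear. We use the standard facts that a skew Laurent polynomial ring over a Noetherian domain is a Noetherian domain, and that a Noetherian domain satisfies the Ore condition and so has a fraction division algebra \cite{GW}.

\subsection{Coordinate changes}

The algebra $\K_\tau$ has generators $Y_i^{\pm1},Z_i^{\pm1}$ for $1\le i\le 2m$. Generators with different indices commute, and
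$$Z_iY_i=q^2Y_iZ_i.$$
The ordered monomials form a basis. Let $\hK_\tau$ be the fraction division algebra. We put primes on the generators belonging to $\tau'$.

\begin{definition}[Guo--Liu \cite{GL}]\label{def:maps}
To an elementary move $\pi:\tau\to\tau'$ corresponds the following substitution $\widehat\pi$. Generators which are not listed go to the generators of the same name.
\begin{align*}
\widehat\alpha&: & Y'_k&\mapsto Y_{\alpha(k)}, & Z'_k&\mapsto Z_{\alpha(k)}\quad\text{for all $k$};\\
\widehat\rho_i&: & Y'_i&\mapsto aY_i^{-1}Z_i, & Z'_i&\mapsto Y_i^{-1};\\
\widehat\varphi_{ij}&: & Y'_i&\mapsto N^{-1}Z_j, & Z'_i&\mapsto bN^{-1}Y_i,\\
& & Y'_j&\mapsto N^{-1}Z_i, & Z'_j&\mapsto bN^{-1}Y_j,
\end{align*}
where $N=bY_iY_j+Z_iZ_j$.
\end{definition}

For a diagonal exchange put $W=Y_iZ_i^{-1}Y_jZ_j^{-1}$. Then
\begin{equation}\label{eq:W}
GW=q^2WG\qquad\text{for } G\in\{Y_i,Z_i,Y_j,Z_j\}.
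\end{equation}
Since $N=(1+bW)Z_iZ_j=(b+W^{-1})Y_iY_j$, it follows that
\begin{equation}\label{eq:N}
Z_j^{-1}N=(1+bq^{-2}W)Z_i,\qquad
bN^{-1}Y_i=(1+b^{-1}q^4W^{-1})^{-1}Y_j^{-1}.
\end{equation}

\begin{lemma}\label{lem:iso}
Each substitution $\widehat\pi$ defines an isomorphism $\hK_{\tau'}\to\hK_\tau$.
\end{lemma}

\begin{proof}
If the generators are sent to nonzero multiples of monomials which satisfy the defining relations, and whose exponent vectors form a basis of $\mathbb Z^{4m}$, we get an isomorphism. This applies to $\widehat\alpha$, and to $\widehat\rho_i$ because $Y_i^{-1}Z_i=q^2Z_iY_i^{-1}$. It also applies to the substitution
$$\mu:\quad Y'_k\mapsto Z_k^{-1},\quad Z'_k\mapsto b(Z_iZ_j)^{-1}Y_k\qquad(k=i,j),$$
which is obtained from $\widehat\varphi_{ij}$ by replacing $N$ with $Z_iZ_j$.

As Fock and Goncharov do for mutations \cite{FG}, we compose $\mu$ with an automorphism. Let $A\subset\K_\tau$ be spanned by the monomials of total degree zero in $Y_i,Z_i,Y_j,Z_j$, and let $\widehat A$ be its fraction algebra. Then $\hK_\tau$ is the fraction algebra of the skew Laurent polynomial ring $\widehat A[Z_i^{\pm1}]$. By (\ref{eq:W}), the nonzero element $U=1+bq^{-2}W$ is central in $\widehat A$. So there is an automorphism $\gamma$ of $\hK_\tau$ which fixes $\widehat A$ pointwise and sends $Z_i$ to $UZ_i$.

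By (\ref{eq:N}), $\gamma\mu(Y'_i)=N^{-1}Z_j$. For $G'\in\{Z'_i,Y'_j,Z'_j\}$, the factor $N$ cancels from the value prescribed for $(Y'_i)^{-1}G'$. That value is therefore $\mu((Y'_i)^{-1}G')$, which lies in $A$ and is fixed by $\gamma$. Thus $\gamma\mu$ takes the prescribed values on all generators.
\end{proof}

\subsection{Linear relations}

Cut the boundary circle at a point outside $V$, and order $V$ counterclockwise from that point. For distinct $u,v\in V$ put
$$c(u,v)=\begin{cases}-ab&\text{if } u<v,\\ a^{-3}b^{-2}&\text{if } u>v.\end{cases}$$
A counterclockwise circuit of an ideal polygon has exactly one decreasing step. So for every counterclockwise triangle and quadrilateral,
\begin{align}
c(u,v)\,c(v,w)\,c(w,u)&=a^{-1},\label{eq:c3}\\
c(v_1,v_2)\,c(v_2,v_3)\,c(v_3,v_4)\,c(v_4,v_1)&=-b.\label{eq:c4}
\end{align}

Consider the left vector space over $\hK_\tau$ with basis $\{\e_v\}_{v\in V}$. For each lift $T=(u,v,w)$ of each triangle $\tau_i$, define
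$$r_T=\e_u+c(u,v)\,Y_i\,\e_v+c(w,u)^{-1}Z_i\,\e_w.$$
Let $R_\tau$ be the subspace spanned by all the $r_T$. A homomorphism $\Psi:\hK_{\tau'}\to\hK_\tau$ acts on vectors coefficient by coefficient. We call $\Psi$ \emph{admissible} if $\Psi(R_{\tau'})\subset R_\tau$. It is enough to check this on the spanning vectors $r'_T$ of $R_{\tau'}$. A composition of admissible homomorphisms is admissible.

\begin{lemma}\label{lem:elim}
For each elementary move $\pi$, the isomorphism $\widehat\pi$ is admissible.
\end{lemma}

\begin{proof}
If the triple $T$ is unchanged by the move, then $\widehat\pi(r'_T)=r_T$. This settles reindexings. For a mark rotation, (\ref{eq:c3}) gives
$$c(u,v)^{-1}Y_i^{-1}\,r_{(u,v,w)}
=\e_v+c(v,w)\,aY_i^{-1}Z_i\,\e_w+c(u,v)^{-1}Y_i^{-1}\,\e_u
=\widehat\rho_i(r'_{(v,w,u)}).$$

For a diagonal exchange, take a lifted quadrilateral as in (\ref{eq:flip}), and write $\e_k=\e_{v_k}$ and $c_{kl}=c(v_k,v_l)$. The vectors of its two old triangles are
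$$r_i=\e_1+c_{12}Y_i\,\e_2+c_{41}^{-1}Z_i\,\e_4,\qquad
r_j=\e_3+c_{34}Y_j\,\e_4+c_{23}^{-1}Z_j\,\e_2.$$
Since $Y_i$ commutes with $Z_j$, we can eliminate $\e_2$. By (\ref{eq:c4}),
\begin{align*}
c_{41}\big(Z_j\,r_i-c_{12}c_{23}Y_i\,r_j\big)
&=(Z_iZ_j+bY_iY_j)\,\e_4+c_{41}Z_j\,\e_1+c_{34}^{-1}\,bY_i\,\e_3\\
&=N\,\widehat\varphi_{ij}(r'_{(v_4,v_1,v_3)}).
\end{align*}
Thus $\widehat\varphi_{ij}(r'_{(v_4,v_1,v_3)})\in R_\tau$. The symmetry of (\ref{eq:flip}) gives the same for $(v_2,v_3,v_1)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
The only admissible homomorphism $\Psi:\hK_\tau\to\hK_\tau$ is the identity.
\end{lemma}

\begin{proof}
We claim that no nonzero vector of $R_\tau$ is supported on the two endpoints of a lifted edge $E$ of $\tau$. Write a nonzero vector as a finite sum $\sum d_Tr_T$ with all $d_T\neq0$. Among the triangles which occur, choose $T$ farthest from $E$ in the dual tree. Let $v$ be the vertex of $T$ opposite the side facing $E$. It is not an endpoint of $E$. Any other triangle with vertex $v$ lies beyond one of the other two sides of $T$, so it is farther from $E$ and does not occur. Hence only $T$ contributes to the coefficient of $\e_v$, and this coefficient is nonzero. The claim follows.

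Now let $T=(u,v,w)$ be a lift of $\tau_i$. The vector
$$\Psi(r_T)-r_T=c(u,v)\big(\Psi(Y_i)-Y_i\big)\e_v+c(w,u)^{-1}\big(\Psi(Z_i)-Z_i\big)\e_w$$
lies in $R_\tau$, so it is zero by the claim. Thus $\Psi$ fixes every generator.
\end{proof}

\begin{theorem}\label{thm:main}
For all nonzero $q,a,b$, there is exactly one family of isomorphisms $\Psi^q_{\tau\tau'}(a,b):\hK_{\tau'}\to\hK_\tau$, indexed by the pairs of decorated ideal triangulations of $S$, with the following properties:
\begin{enumerate}
\item $\Psi^q_{\tau\tau''}(a,b)=\Psi^q_{\tau\tau'}(a,b)\circ\Psi^q_{\tau'\tau''}(a,b)$ for all $\tau,\tau',\tau''$;
\item $\Psi^q_{\tau\tau'}(a,b)=\widehat\pi$ for every elementary move $\pi:\tau\to\tau'$.
\end{enumerate}
Moreover, $\Psi^q_{\tau\tau'}(a,b)$ is the only homomorphism which carries $R_{\tau'}$ into $R_\tau$.
\end{theorem}

\begin{proof}
Composing along sequences of moves, we obtain from Theorem \ref{thm:conn} and Lemmas \ref{lem:iso} and \ref{lem:elim} admissible isomorphisms $\Psi:\hK_{\tau'}\to\hK_\tau$ and $\Theta:\hK_\tau\to\hK_{\tau'}$. If $\Psi':\hK_{\tau'}\to\hK_\tau$ is any admissible homomorphism, then $\Theta\Psi'=\mathrm{Id}=\Theta\Psi$ by Lemma \ref{lem:rigid}, so $\Psi'=\Psi$. Define $\Psi^q_{\tau\tau'}(a,b)=\Psi$. In each of (1) and (2), both sides are admissible, hence equal. Finally, (1) and (2) determine the family, because moves connect any $\tau$ to any $\tau'$.
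\end{proof}

Identifying the algebras $\hK_\tau$ by these isomorphisms gives the \emph{generalized Kashaev algebra} $\hK_S(a,b)$.

\section{Relationship with the quantum Teichm\"uller space}\label{sec:comp}

Throughout this section, $\lambda$ and $\lambda'$ are the ideal triangulations underlying $\tau$ and $\tau'$, with edges numbered $1,\dots,3m$.

\subsection{Homomorphism}

The triangles of $\tau$ have $6m$ sides in all, two on each edge. To the $0$-, $1$- and $2$-side $s$ of $\tau_i$ attach respectively
$$H_s=Y_iZ_i^{-1},\qquad H_s=Z_i,\qquad H_s=Y_i^{-1}.$$
Put $\sigma(s,s')=1=-\sigma(s',s)$ if $s,s'$ belong to one triangle and have numbers $(1,0)$, $(2,1)$ or $(0,2)$, and put $\sigma=0$ on all remaining pairs. Then $H_sH_{s'}=q^{2\sigma(s,s')}H_{s'}H_s$, so the Weyl-ordered product
$$[H_{s_1}\cdots H_{s_n}]=q^{-\sum_{k<l}\sigma(s_k,s_l)}H_{s_1}\cdots H_{s_n}$$
does not depend on the order of its factors.

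For edges $e,f$, let $\sigma^\lambda_{ef}$ be the sum of $\sigma(s,s')$ over the sides $s$ on $e$ and $s'$ on $f$. This is the signed number of corners between $e$ and $f$. The \emph{Chekhov--Fock algebra} $\T_\lambda$ has generators $X_e^{\pm1}$ and relations $X_eX_f=q^{2\sigma^\lambda_{ef}}X_fX_e$, and $\hT_\lambda$ is its fraction division algebra. By the definition of $\sigma^\lambda$, there is a homomorphism
$$F_\tau:\T_\lambda\to\K_\tau,\qquad F_\tau(X_e)=[H_sH_{s'}],$$
where $s,s'$ are the two sides on $e$. This is the map of \cite{GL}. Put
$$H=q^{-\sum_{e<f}\sigma^\lambda_{ef}}X_1\cdots X_{3m},\qquad h=H-q^{2m}.$$
These elements are central, since $\sum_{s'}\sigma(s,s')=0$ for every $s$.

\begin{lemma}\label{lem:ker}
The kernel of $F_\tau$ is the ideal $(h)$. The set
$$\cO_\lambda=\{PQ^{-1}: P,Q\in\T_\lambda,\ Q\notin(h)\}$$
is a subalgebra of $\hT_\lambda$, and $F_\tau$ extends uniquely to a homomorphism $\cO_\lambda\to\hK_\tau$. An element of $\cO_\lambda$ with nonzero image is invertible in $\cO_\lambda$.
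\end{lemma}

\begin{proof}
The element $F_\tau(H)$ is the Weyl-ordered product over all $6m$ sides. Each triangle contributes $q\cdot Y_iZ_i^{-1}\cdot Z_i\cdot Y_i^{-1}=q$, so $F_\tau(h)=0$. A monomial $\prod X_e^{k_e}$ has scalar image exactly when the three sides of each triangle carry equal exponents. As $S$ is connected, this means that all $k_e$ are equal. Hence the monomials with $k_1=0$ have linearly independent images. They span $\T_\lambda$ modulo $h$, so the kernel is $(h)$.

The complement of $(h)$ is multiplicatively closed, since $\K_\tau$ is a domain. Given $P\in\T_\lambda$ and $Q\notin(h)$, write $PQ_1=QP_1$ with $Q_1\neq0$. If $h$ divides $Q_1$, then applying $F_\tau$ shows that $h$ divides $P_1$, and we cancel it. Each cancellation lowers the difference between the highest and lowest total degrees in $Q_1$, so we reach $Q_1\notin(h)$. Thus the complement of $(h)$ satisfies the Ore condition, and $\cO_\lambda$ is the corresponding localization. The extension is $PQ^{-1}\mapsto F_\tau(P)F_\tau(Q)^{-1}$. If this image is nonzero, then $P\notin(h)$ and $QP^{-1}\in\cO_\lambda$.
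\end{proof}

\noindent\textbf{Remark.} On exponent lattices, this kernel appears in \cite[Section 3.3]{GY}. The diagrams in \cite{GL} are written with $\hT_\lambda$ as the domain of $F_\tau$. No such extension exists, because $h$ is invertible in $\hT_\lambda$. The algebra $\cO_\lambda$ consists of all fractions on which the formula for $F_\tau$ makes sense.

\subsection{Compatibility}

We recall the definition of the quantum Teichm\"uller space $\hT_S$ from \cite[Proposition 5 and Theorem 11]{Liu}. It identifies the algebras $\hT_\lambda$ by isomorphisms $\Phi^q_{\lambda\lambda'}:\hT_{\lambda'}\to\hT_\lambda$ which satisfy $\Phi^q_{\lambda\lambda''}=\Phi^q_{\lambda\lambda'}\circ\Phi^q_{\lambda'\lambda''}$. A renumbering of the edges permutes the generators. For the flip of the edge $d$ in Figure \ref{fig:flip}, give the sides $v_4v_1$, $v_2v_3$ of the quadrilateral the sign $+$, and the sides $v_1v_2$, $v_3v_4$ the sign $-$. Then
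$$\Phi^q_{\lambda\lambda'}(X'_d)=X_d^{-1},\qquad
\Phi^q_{\lambda\lambda'}(X'_e)=g_e(X_d)X_e\quad(e\neq d),$$
where $g_e$ depends on the signs of the sides of the quadrilateral which lie on $e$:
$$
\begin{array}{c|c@{\qquad\qquad}c|c}
\text{signs}&g_e(x)&\text{signs}&g_e(x)\\ \hline
\text{none}&1&+\,-&x\\
+&1+qx&+\,+&(1+qx)(1+q^3x)\\
-&(1+qx^{-1})^{-1}&-\,-&(1+qx^{-1})^{-1}(1+q^3x^{-1})^{-1}
\end{array}
$$

\begin{lemma}\label{lem:a}
The identity $\widehat\rho_i\circ F_{\tau'}=F_\tau$ holds for every mark rotation $\rho_i:\tau\to\tau'$ if and only if $a=q^{-2}$.
\end{lemma}

\begin{proof}
The $0$-, $1$- and $2$-side of $\tau_i$ become the $2$-, $0$- and $1$-side of $\tau'_i$, and $\sigma$ is unchanged. On these three sides $\widehat\rho_i(H'_s)$ equals
$$a^{-1}Z_i^{-1}Y_i=(aq^2)^{-1}H_s,\qquad aY_i^{-1}Z_iY_i=aq^2H_s,\qquad Y_i^{-1}=H_s.$$
So $aq^2=1$ is sufficient. For the converse, mark $\tau_i$ so that its $0$-side and $1$-side lie on different edges, and consider the edge of the $1$-side.
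\end{proof}

\begin{lemma}\label{lem:b}
Let $\varphi_{ij}:\tau\to\tau'$ be a diagonal exchange at the edge $d$, and put $t=bq^{-3}$. Then $F_\tau(X_d)=W$, and
$$\widehat\varphi_{ij}F_{\tau'}(X'_d)=t^{-2}W^{-1},\qquad
\widehat\varphi_{ij}F_{\tau'}(X'_e)=g_e(tW)F_\tau(X_e)\quad(e\ne d).$$
\end{lemma}

\begin{proof}
The two sides on $d$ are $0$-sides, so $F_\tau(X_d)=W$. The map $\widehat\varphi_{ij}$ sends $Y'_i(Z'_i)^{-1}=q^2(Z'_i)^{-1}Y'_i$ to $q^2b^{-1}Y_i^{-1}Z_j$, and symmetrically for $j$. The product of the two images is $q^6b^{-2}W^{-1}=t^{-2}W^{-1}$.

Put $x=tW$, $p_+(x)=1+qx$ and $p_-(x)=(1+qx^{-1})^{-1}$. A side of sign $+$ is a $1$-side in $\tau$ and a $2$-side in $\tau'$, and the reverse holds for the sign $-$. For a side $s$ of sign $\pm$, formulas (\ref{eq:N}) and (\ref{eq:W}) and their symmetric versions say that
$$\widehat\varphi_{ij}(H'_s)=p_\pm(x)H_s,\qquad H_s\,x=q^{\pm2}x\,H_s.$$
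The variables of the other triangles are unchanged. This proves the lemma when at most one side of the quadrilateral lies on $e$. Suppose that two sides $s,s'$ do.

If both have sign $\pm$, they belong to different triangles in $\tau$ and in $\tau'$, so there are no Weyl factors. The image of $H'_sH'_{s'}$ is $p_\pm(x)p_\pm(q^{\pm2}x)H_sH_{s'}=g_e(x)H_sH_{s'}$.

If $s$ has sign $+$ and $s'$ has sign $-$, the image of $H'_sH'_{s'}$ is
$$p_+(x)p_-(q^2x)H_sH_{s'}=qx\,H_sH_{s'}.$$
The two sides are adjacent, so they share a triangle in exactly one of $\tau,\tau'$. Accordingly, the move changes $\sigma(s,s')$ from $-1$ to $0$ or from $0$ to $1$. In both cases the image of $[H'_sH'_{s'}]$ is $x\,[H_sH_{s'}]$.
\end{proof}

\begin{theorem}\label{thm:comp}
We have $\Phi^q_{\lambda\lambda'}(\cO_{\lambda'})=\cO_\lambda$ for all $\lambda,\lambda'$. The diagram
$$
\begin{CD}
\cO_\lambda @>F_\tau>> \hK_\tau\\
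@A\Phi^q_{\lambda\lambda'}AA @AA\Psi^q_{\tau\tau'}(a,b)A\\
\cO_{\lambda'} @>F_{\tau'}>> \hK_{\tau'}
\end{CD}
$$
commutes for all $\tau,\tau'$ if and only if $a=q^{-2}$ and $b=q^3$, with one exception: when $S$ is the once-punctured torus and $q^2=-1$, the condition is $a=q^{-2}$ and $b=\pm q^3$.
\end{theorem}

\begin{proof}
Write $\Phi$ and $\Psi$ for the vertical maps. By Theorem \ref{thm:conn}, it is enough to treat elementary moves. Reindexings impose no condition, and mark rotations impose $a=q^{-2}$ by Lemma \ref{lem:a}.

Consider a diagonal exchange. The elements $1+q^kX_d^{\pm1}$ have nonzero image under $F_\tau$, so each $\Phi(X'_e)$ is invertible in $\cO_\lambda$, and $\Phi(\T_{\lambda'})\subset\cO_\lambda$. Since $W$ is transcendental over $\mathbb C$, Lemma \ref{lem:b} shows that $F_\tau\Phi=\Psi F_{\tau'}$ on $\T_{\lambda'}$ if and only if
\begin{equation}\label{eq:t}
t^2=1\quad\text{and}\quad g_e(tx)=g_e(x)\ \text{ in $\mathbb C(x)$ for all } e\neq d.
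\end{equation}
The value $t=1$ is always a solution. By the table, $t=-1$ is a solution exactly when each side of the quadrilateral is glued to the opposite side and $q+q^3=0$. This means that $S$ is the once-punctured torus and $q^2=-1$.

Assume (\ref{eq:t}). If $Q\in\T_{\lambda'}$ and $F_{\tau'}(Q)\neq0$, then $F_\tau\Phi(Q)=\Psi F_{\tau'}(Q)\neq0$, so $\Phi(Q)$ is invertible in $\cO_\lambda$. Hence $\Phi(\cO_{\lambda'})\subset\cO_\lambda$, and the diagram commutes on all of $\cO_{\lambda'}$. The inclusion does not involve $b$, so the case $t=1$ proves it unconditionally. The reverse flip gives the opposite inclusion.
\end{proof}

\subsection{Quotient algebra}

By Theorem \ref{thm:comp}, the algebras $\cO_\lambda$ define one subalgebra $\cO_S$ of $\hT_S$, which contains every $\T_\lambda$. The maps $F_\tau$ induce a homomorphism $\cO_S\to\hK_S(a,b)$ exactly for the parameters listed there. The relation $q^{-2m}H=1$ found in the proof of \cite[Theorem 20]{GL} generates its whole kernel.

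\begin{corollary}
The maps $F_\tau$ induce an embedding of division algebras
$$\cO_S/(q^{-2m}H-1)\longrightarrow\hK_S(q^{-2},q^3),$$
where $H$ may be formed in any ideal triangulation.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:ker}, a fraction $PQ^{-1}$ with $Q\notin(h)$ has image zero exactly when $h$ divides $P$, and it is invertible in $\cO_\lambda$ otherwise.
\end{proof}

\end{document}
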